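\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,algorithm,algorithmic,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\uV}{\underline{V}}
\newcommand{\uQ}{\underline{Q}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks
\title{Private Power Iteration for Minimax-Optimal\\ Reinforcement Learning in Linear MDPs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider reinforcement learning in linear Markov decision processes under $(\epsilon,\delta)$-joint differential privacy, where each of $K$ episodes is the data of one user. The best established regret for this problem grows as $K^{3/5}$. We give a polynomial-time algorithm with expected regret $\tO(d\sqrt{H^3K}+d^2H^{5/2}/\epsilon+d^5H^5)$ for feature dimension $d$ and horizon $H$. The first term is the minimax regret without privacy, so the cost of privacy is additive and only polylogarithmic in $K$. A cost of $\Omega(dH^2/\epsilon)$ is unavoidable. Our algorithm builds on the filtered private power iteration that Nguyen, Ene and Nguyen (2026) introduced for PCA. We use it to compress the replay buffer into $\tO(d)$ synthetic transitions per step, which can be relabeled with every new value function under a single privacy budget.
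\end{abstract}

\section{Introduction}

This paper is about private reinforcement learning in linear Markov decision processes (MDPs). A learner serves $K$ users in turn, each for one episode of $H$ steps. The rewards and transitions are unknown, but they are linear in a known $d$-dimensional feature map. This is the basic model of exploration with function approximation \cite{JYWJ20}. In applications such as treatment planning, tutoring and recommendation, the states and rewards of an episode are personal data. The standard requirement is joint differential privacy (JDP): the actions shown to all other users should reveal little about any one user \cite{KPRU14,SS18,VBKW20}.

Without privacy, the minimax regret is $\widetilde\Theta(d\sqrt{H^3K})$ for large $K$, and efficient algorithms attain it \cite{ZGS21,HZZG23,AJZ23}. For tabular MDPs, privacy costs only a lower-order term \cite{VBKW20,QW23}. Additive privacy costs have recently been obtained for linear contextual bandits as well \cite{CLRS25,Zhou26}.

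Linear MDPs have resisted this progress. Luyo, Garcelon, Lazaric and Pirotta \cite{LGLP21} obtained regret of order $K^{3/5}/\epsilon^{2/5}$. Bounds of order $\sqrt K$ were announced later \cite{NVW22,Sahu25}, but He and Zhou \cite{HZ26} identify gaps in recent claims of improved rates and give $K^{3/5}$ as the state of the art. Moreover, in the announced bounds a power of $1/\epsilon$ multiplies $\sqrt K$. This leaves the following question open.
\begin{center}
\textit{Can a jointly private algorithm for linear MDPs attain the optimal non-private regret, up to a privacy cost that does not grow polynomially with the number of episodes?}
\end{center}

We show that it can. Our starting point is the private PCA algorithm of Nguyen, Ene and Nguyen \cite{NEN26}. They observe that a row $a$ affects a power step from $x$ by $\|a\|\,|\ip{a}{x}|$, they filter the rows by this quantity, and they control how the correlations between rows and iterates evolve. We construct a power iteration in which the squared correlations of a row with \emph{all future iterates} have a bounded sum. A row can then be filtered once, on arrival, and reused for the rest of the run.

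\subsection{Our contributions}

Let $B\ge1$ bound the norms of the linear parameters, as defined in Section~\ref{sec:prelim}. The usual normalization \cite{JYWJ20} is $B=\sqrt d$. The notation $\tO(\cdot)$ hides powers of $\log(dHKB/(\epsilon\delta))$.

\begin{thm}\label{thm:main}
Let $\epsilon,\delta\in(0,1]$. Algorithm~\ref{alg:main} is $(\epsilon,\delta)$-JDP on all inputs. On every linear MDP, with adversarially chosen initial states, its expected regret is
\[
\tO\Big(d\sqrt{H^3K}+\frac{B\,d^{3/2}H^{5/2}}{\epsilon}+d^5H^5\Big).
\]
It changes its policy $\tO(dH)$ times and runs in time polynomial in $d$, $H$, $K$, the number of actions and $\log(B/(\epsilon\delta))$.
\end{thm}

\begin{cor}\label{cor:main}
If $B=\sqrt d$ and $K\ge d^2H^2/\epsilon^2+d^8H^7$, the expected regret of Algorithm~\ref{alg:main} is $\tO(d\sqrt{H^3K})$. This matches the non-private lower bound of \cite{ZGS21} up to logarithmic factors.
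\end{cor}

A routine coupling argument shows that a term proportional to $1/\epsilon$ must remain.

\begin{thm}\label{thm:lower}
Let $d\ge3$, $H\ge2$ and $B=\sqrt d$. Every $(\epsilon,\delta)$-JDP algorithm has expected regret $\Omega(\min\{HK,\ dH^2/(\epsilon+\delta)\})$ on some linear MDP.
\end{thm}

\begin{table}[h]
\caption{Regret in linear MDPs with $B=\sqrt d$, up to logarithmic factors and for $\delta\le\epsilon$. The lower bounds are for large $K$.}\label{tab:result}
\centering
\begin{tabular}{lll}
\toprule
Result & Privacy & Regret\\
\midrule
\cite{JYWJ20} & none & $\sqrt{d^3H^4K}$\\
\cite{HZZG23} & none & $d\sqrt{H^3K}+\mathrm{poly}(d,H)$\\
\cite{LGLP21} & JDP & $\mathrm{poly}(d,H)\,K^{3/5}/\epsilon^{2/5}$\\
Theorem~\ref{thm:main} & JDP & $d\sqrt{H^3K}+d^2H^{5/2}/\epsilon+d^5H^5$\\
\midrule
Lower bound (\cite{ZGS21} and Theorem~\ref{thm:lower}) & JDP & $d\sqrt{H^3K}+dH^2/\epsilon$\\
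\bottomrule
\end{tabular}
\end{table}

\textbf{Comparison with prior work.} Table~\ref{tab:result} lists the bounds. We lower the exponent of $K$ from $3/5$ to $1/2$, remove $\epsilon$ from the leading term, and make that term optimal in $d$ and $H$. The last two improvements also apply to the bounds announced in \cite{NVW22,Sahu25}. The term $d^5H^5$ does not involve $\epsilon$, and the non-private minimax algorithms \cite{HZZG23,AJZ23} have polynomial terms of the same kind. We do not determine the exact coefficient of $1/\epsilon$: for $B=\sqrt d$, our upper and lower bounds on it differ by a factor $d\sqrt H$.

\textbf{Other related work.} Appendix~\ref{app:related} discusses private bandits, private power methods, and the earlier techniques that our proof uses.

\subsection{Our algorithm and techniques}

Least-squares value iteration regresses the value $V(s')$ of the next state on the feature vector $\phi$ of the current state and action. A private version faces two obstacles.

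\textbf{Worst-case noise inflates every confidence interval.} Noise calibrated to $\|\phi\|\le1$ calls for a regularizer of order $1/\epsilon$. The resulting regret is of order $\sqrt{K/\epsilon}$, already for bandits \cite{SS18}. The noise should be measured against the current confidence ellipsoid, which must itself be learned privately.

\textbf{Old episodes are queried again.} Whenever $V$ changes, the regression target of every past user changes. The required statistics are therefore not running sums. Paying for each change by composition, and balancing this against the cost of stale policies, gives the rate $K^{3/5}$.

We keep the weighted Gram matrix $\Lambda=\sum_\tau\phi_\tau\phi_\tau^\top/\sigma_\tau^2$ secret and access it through the noisy power iteration
\[
z=\Lambda v+\text{noise},\qquad v_{\mathrm{next}}=\frac{G^{-1}z}{\sqrt{1+z^\top G^{-1}z}}.
\]
Here $G$ is a public matrix to which the outer products $zz^\top$ are added. Thus the iteration finds the directions in which $\Lambda$ exceeds $G$ and then deflates them. By the Sherman--Morrison formula, $v_{\mathrm{next}}v_{\mathrm{next}}^\top$ is exactly the amount by which adding $zz^\top$ decreases $G^{-1}$. These amounts telescope. If a row $\phi$ arrives when the public matrix is $G$, then
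\begin{equation}\label{eq:intro}
\sum_{\text{future }v}\ip{\phi}{v}^2\le\tO(1)\cdot\phi^\top G^{-1}\phi .
\end{equation}
As in \cite{NEN26}, the sensitivity of a step is $\|\phi\|\,|\ip{\phi}{v}|/\sigma^2$. By \eqref{eq:intro}, the filter $\sigma^2\ge\gamma\|\phi\|_{G^{-1}}$ controls it for all future steps together. We downweight rows instead of discarding them, because a row of high influence may be the only evidence about a new direction. Downweighting adds a term proportional to $\gamma\propto1/\epsilon$ to the regret.

Each power step also yields a synthetic transition. Up to noise, $z$ is the combination $\sum_\tau c_\tau\phi_\tau$ with $c_\tau=\ip{\phi_\tau}{v}/\sigma_\tau^2$. Its label for a value function $V$ is therefore $\sum_\tau c_\tau V(s'_\tau)$. We make the value functions monotone over time, so the contribution of a user to a label has total variation $O(H|c_\tau|)$ however often $V$ changes. A binary-tree counter releases all versions of the label at a logarithmic cost, and \eqref{eq:intro} bounds the sum of these costs over the labels. This removes the second obstacle.

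Finally, we run variance-weighted value iteration on the synthetic transitions, following the non-private algorithms of \cite{HZZG23,AJZ23}.

\section{Preliminaries}\label{sec:prelim}

\textbf{Notation.} We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|x\|_G=\sqrt{x^\top Gx}$, $(x)_+=\max\{x,0\}$, and $\clip(x)$ for the point of $[0,H]$ nearest to $x$.

\textbf{Linear MDPs.} The state space is arbitrary and the action set is finite. Episode $k$ begins in a state $s_{k,1}$ that may depend on the past. At step $h\in[H]$ the learner plays $a_{k,h}$ and observes a reward $R_{k,h}\in[0,1]$ and a state $s_{k,h+1}$. For a bounded function $f$, let $P_hf(s,a)$ and $\Var_hf(s,a)$ be the mean and variance of $f$ at the next state, and let $r_h(s,a)$ be the mean reward. There is a known map $\phi$ into the unit ball of $\R^d$ such that
\[
r_h=\ip{\phi}{\theta_h},\quad\|\theta_h\|\le B,\qquad P_hf=\ip{\phi}{\mu_h(f)},\quad\|\mu_h(f)\|\le B\|f\|_\infty .
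\]
We write $\phi_{k,h}=\phi(s_{k,h},a_{k,h})$. Let $V_h^\pi$ be the value function of a policy $\pi$, and let $V_h^*,Q_h^*$ be the optimal value functions. All value functions vanish at step $H+1$. The expected regret is $\Reg=\E\sum_k\big(V_1^*(s_{k,1})-\sum_hR_{k,h}\big)$.

\textbf{Differential privacy.} As in \cite{VBKW20}, a \emph{user} consists of an initial state and a response function, which maps each sequence of at most $H$ actions to a reward in $[0,1]$ and a next state. Users need not follow any MDP.

\begin{defn}
An algorithm is $(\epsilon,\delta)$-JDP if the following holds for every $k$ and every two sequences of users that differ only in user $k$. Let $a_{-k}$ and $a'_{-k}$ be the actions played in all other episodes on the two inputs. Then $\Pr[a_{-k}\in\mathcal O]\le e^\epsilon\Pr[a'_{-k}\in\mathcal O]+\delta$ for every set $\mathcal O$.
\end{defn}

We use the binary-tree \emph{counter} \cite{DNPR10,CSS11} in the following form. It is fed numbers $x_1,x_2,\dots$ one at a time, with $x_0=\widetilde x_0=0$. Let $j^-$ be $j$ with its lowest nonzero bit cleared. On input $x_j$, the counter releases $x_j-x_{j^-}+\N(0,1)$ and adds this number to $\widetilde x_{j^-}$ to obtain its output $\widetilde x_j$.

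\section{Algorithm}

Let $C$ be a sufficiently large absolute constant, and set
\begin{gather*}
\ell=\Big\lceil4\ln\frac{100\,dHKB}{\epsilon\delta}\Big\rceil,\qquad L=8\ell,\qquad N=8d\ell,\qquad n=NL,\qquad\nu=\frac1{BH},\\
D=Cd^2H\ell^3,\qquad\beta=C\sqrt d\,\ell^2,\qquad\bar\beta=\beta\sqrt{HD},\qquad\gamma=\frac{25B(H\ell)^{3/2}}{\epsilon}+10DH\bar\beta .
\end{gather*}
We will often use that $\ell\ge19$ and $dHKB\le e^{\ell/4}/100$.

For each step $h$, the public state contains a matrix $G_h$, a list of \emph{probes} $(v_i,z_i,k_i)$, four regression vectors $\widehat w_h^1,\dots,\widehat w_h^4$, and upper and lower estimates $Q_h,\uQ_h$ of $Q_h^*$. We put $V_h=\max_aQ_h(\cdot,a)$ and $\uV_h=\max_a\uQ_h(\cdot,a)$. For a pair $(s,a)$ with feature vector $\phi$, let $m_c=\clip(\ip{\phi}{\widehat w_h^c})$. We define the \emph{width} $u$, the \emph{weight} $\sigma^2$ and the \emph{leverage} $\omega$ of the pair by
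\begin{equation}\label{eq:weights}
u=\|\phi\|_{G_h^{-1}},\qquad\sigma^2=H+\gamma u+2(Hm_3-m_2^2)_++2DH(m_2-m_4)_+,\qquad\omega=\frac{u^2}{\sigma^2}.
\end{equation}
The term $\gamma u$ is the filter, and the last two terms estimate variances. We write $u_{k,h},\sigma_{k,h}^2,\omega_{k,h}$ for the values at $(s_{k,h},a_{k,h})$ under the public state of episode $k$. They are never recomputed.

\begin{algorithm}[ht]
\caption{Private value iteration}\label{alg:main}
\begin{algorithmic}[1]
\STATE For all $h$, set $G_h=\nu^2I$, $\Lambda_h=0$, $b_h=0$, $Q_h\equiv H$, $\uQ_h\equiv0$. Run \textsc{Update}.
\FOR{$k=1,\dots,K$}
\STATE Play the policy $\pi_k$ that is greedy for $Q_1,\dots,Q_H$, breaking ties in a fixed order.
\FOR{$h=1,\dots,H$}
\STATE Add $\phi_{k,h}\phi_{k,h}^\top/\sigma_{k,h}^2$ to $\Lambda_h$.
\STATE Feed $\sum_{\tau\le k}\omega_{\tau,h}$ to the leverage counter of step $h$, and let $\widetilde q$ be the output.
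\IF{$\widetilde q\ge b_h+12\ell$}
\STATE \emph{Refresh:} set $b_h=\widetilde q$ and repeat \textsc{Pass}$(h)$ until a pass is quiet. At most $N$ passes are run for step $h$ over all episodes.
\ENDIF
\ENDFOR
\STATE If a pass was run, run \textsc{Update}.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{\textsc{Pass}$(h)$, run after episode $k$}
\begin{algorithmic}[1]
\STATE Let $v=0$ and $G=G_h$.
\FOR{$L$ iterations}
\STATE Let $z=\Lambda_hv+\nu\xi$ with $\xi\sim\N(0,I_d)$. Append $(v,z,k)$ to the probes of step $h$.
\STATE Let $v=G^{-1}z/\sqrt{1+\|z\|_{G^{-1}}^2}$.
\ENDFOR
\STATE Add the $L$ matrices $zz^\top$ to $G_h$. The pass is \emph{quiet} if all $L$ vectors satisfy $\|z\|_{G^{-1}}\le1$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{\textsc{Update}}
\begin{algorithmic}[1]
\FOR{$h=H,\dots,1$}
\STATE For each past episode $\tau$, with $s'=s_{\tau,h+1}$, define the targets
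\[
y_\tau^1=R_{\tau,h},\qquad y_\tau^2=V_{h+1}(s'),\qquad y_\tau^3=V_{h+1}(s')^2/H,\qquad y_\tau^4=\uV_{h+1}(s').
\]
\STATE For each probe $i$ of step $h$ and each $c\in[4]$, feed the label $\sum_{\tau\le k_i}\ip{v_i}{\phi_{\tau,h}}\,y_\tau^c/\sigma_{\tau,h}^2$ to the counter of $(h,i,c)$, and let $\widetilde y_i^c$ be the output.
\STATE Let $\widehat w_h^c$ minimize $\nu^2\|w\|^2+\sum_i(\widetilde y_i^c-\ip{z_i}{w})^2$ subject to $\|w\|\le BH$.
\STATE $Q_h\gets\min\{Q_h,\ \clip(\ip{\phi}{\widehat w_h^1+\widehat w_h^2}+\beta\|\phi\|_{G_h^{-1}})\}$.
\STATE $\uQ_h\gets\max\{\uQ_h,\ \clip(\ip{\phi}{\widehat w_h^1+\widehat w_h^4}-2\bar\beta\|\phi\|_{G_h^{-1}})\}$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

Each step has at most $n$ probes, and there are at most $HN+1$ updates. The functions $Q_h$ and $\uQ_h$ are stored as lists of their pieces and evaluated only at observed states. Each regression is a convex quadratic program over a ball. This gives the running time and the number of policy changes in Theorem~\ref{thm:main}.

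\subsection{Privacy Guarantee}

The \emph{transcript} consists of all vectors $z$ and all releases of the counters. It determines the public state at all times.

\begin{lem}\label{lem:privacy}
The transcript is $(\epsilon,\delta)$-differentially private with respect to replacing one user. Consequently, Algorithm~\ref{alg:main} is $(\epsilon,\delta)$-JDP.
\end{lem}

The proof, in Appendix~\ref{app:privacy}, adds up the squared contributions of one user to all releases and bounds the sum using \eqref{eq:intro}.

\subsection{Utility Guarantee}

\textbf{Proof overview.} The proof, in Appendix~\ref{app:utility}, has three parts. First, a quiet pass certifies that $\Lambda_h\preceq3\ell G_h$, and any other pass doubles $\det G_h$. It follows that $\tO(d)$ passes suffice and that $\sum_k\omega_{k,h}=\tO(d)$.

Second, the synthetic transitions give confidence radius $\beta=\tO(\sqrt d)$. The telescoping behind \eqref{eq:intro} bounds the sampling noise in all labels together by the norm of one vector martingale. We apply this bound to $V_{h+1}^*$ and to $V_{h+1}-V_{h+1}^*$ separately. The second function depends on the data, but the weights make its variance small enough to pay for a union bound.

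Third, the regret is at most about $2\beta U$, where $U$ is the expected sum of the widths. Since $u=\sigma\sqrt\omega$, Cauchy--Schwarz and the law of total variance give
\[
U^2\le\tO(dH)\cdot\big(H^2K+(\gamma+DH^2\bar\beta)\,U\big).
\]
The filter multiplies $U$ and not $K$, which makes its cost additive.

\section{Lower Bound}

\textbf{Proof overview.} We use a tabular MDP with $\Theta(dH)$ hidden bits. Each bit specifies which of two actions leads, with a small probability $p$, to an absorbing rewarding state. Flipping one bit changes about $pK/d$ users. If this number is well below $1/(\epsilon+\delta)$, the learner cannot tell the two values of the bit apart, and it loses $\Omega(pH)$ at a constant fraction of its steps. The details are in Appendix~\ref{app:lower}.

\appendix

\section{Related Work}\label{app:related}

\textbf{Private reinforcement learning.} JDP for episodic MDPs was introduced in \cite{VBKW20}, together with a tabular lower bound of which Theorem~\ref{thm:lower} is a variant. He and Zhou \cite{HZ26} extend the rate $K^{3/5}$ to general function approximation. He \cite{He26} obtains regret of order $K^{3/4}$ in linear MDPs with adversarial rewards, which we do not consider.

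\textbf{Private linear bandits.} Azize and Basu \cite{AB24} asked for the cost of JDP in linear contextual bandits. Chen et al.\ \cite{CLRS25} obtain an additive cost for stochastic contexts, and Zhou \cite{Zhou26} does so for adversarial contexts; see also \cite{SALZ26}. Both \cite{CLRS25} and \cite{Zhou26} downweight a sample according to its width, an idea used earlier for robustness to corruptions \cite{HZZG22}. The term $\gamma u$ in \eqref{eq:weights} is a weight of this kind. In bandits the regression targets never change, so the second obstacle above does not arise.

\textbf{Private power methods.} Noisy power iteration was developed in \cite{HR13,HP14}. The filter of \cite{NEN26} discards rows above a threshold that is chosen anew in each iteration by the sparse vector technique. A preconditioned version for rank $k$ appears in \cite{LNEN26}. Our additions are the deflation rule that yields \eqref{eq:intro} and the use of the iterates as synthetic transitions.

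\textbf{Other techniques.} Monotone upper and lower value functions, the separate treatment of $V^*$ and $V-V^*$, and the variance terms in \eqref{eq:weights} come from \cite{HZZG23,AJZ23}. Sahu \cite{Sahu25} earlier proposed privatizing the algorithm of \cite{HZZG23}. Rare policy updates are studied in \cite{WZG21}. Counters for sequences of bounded variation appear in \cite{FHO21}, and per-user privacy accounting in \cite{FZ21}.

\section{Technical Tools}

The following three lemmas are standard, and we include their short proofs.

\begin{lem}[cf.\ \cite{FZ21}]\label{lem:gauss}
A process makes a bounded number of releases $m_t+\zeta_t$, where the $\zeta_t$ are independent standard Gaussian vectors. The schedule depends only on earlier releases, and $m_t$ depends on the input and on earlier releases. Suppose that two inputs satisfy $\sum_t\|m_t-m_t'\|^2\le\Delta^2$ along every transcript. Then the two laws of the transcript are $(\Delta^2/2+\Delta\sqrt{2\ln(1/\delta)},\ \delta)$-indistinguishable.
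\end{lem}
\begin{proof}
Under the first input, the log-likelihood ratio is $M+\frac12\sum_t\|m_t-m'_t\|^2$ with $M=\sum_t\ip{m_t-m_t'}{\zeta_t}$. Conditioning step by step gives $\E\exp(sM-\frac{s^2}2\sum_t\|m_t-m_t'\|^2)=1$, so $\E e^{sM}\le e^{s^2\Delta^2/2}$ for all $s$. Hence $M>\Delta\sqrt{2\ln(1/\delta)}$ with probability at most $\delta$. The other direction is symmetric.
\end{proof}

\begin{lem}\label{lem:counter}
Suppose a counter is fed at most $K$ numbers. Each error $\widetilde x_j-x_j$ is a sum of at most $\ell$ independent standard Gaussians. Moreover, for every sequence $c_0=0,c_1,c_2,\dots$ of at most that length,
\[
\sum_j(c_j-c_{j^-})^2\le\ell\Big(\sum_j|c_j-c_{j-1}|\Big)^2 .
\]
\end{lem}
\begin{proof}
An index has at most $1+\log_2K\le\ell$ bits. The intervals $(j^-,j]$ have at most $\ell$ distinct lengths, and those of equal length are disjoint.
\end{proof}

\begin{lem}[cf.\ \cite{Pin94}]\label{lem:cosh}
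Let $Y$ be a fixed vector, let $t>0$, and let $Z$ be a random vector with $\E Z=0$ and $t\|Z\|\le1$. Then $\E\cosh(t\|Y+Z\|)\le(1+t^2\E\|Z\|^2)\cosh(t\|Y\|)$.
\end{lem}
\begin{proof}
The Hessian of $F(x)=\cosh(t\|x\|)$ is at most $t^2F(x)I$, and $F(Y+sZ)\le e^sF(Y)$ for $s\in[0,1]$. Apply Taylor's formula and use $\int_0^1(1-s)e^s\,ds<1$.
\end{proof}

We also use that an $n\times d$ standard Gaussian matrix has norm at most $\sqrt n+\sqrt d+t$ with probability at least $1-e^{-t^2/2}$ \cite{DS01}.

\section{Analysis of Algorithm~\ref{alg:main}}

We omit the index $h$ when the step is fixed. The next lemma holds for every transcript and is used for both privacy and utility.

\begin{lem}\label{lem:deflation}
If a pass changes $G$ to $G_+$, its probes satisfy $\sum_iv_iv_i^\top\preceq L(G^{-1}-G_+^{-1})$ and $\|v_i\|\le1/\nu$. Consequently, for every episode $k$ and step $h$,
\begin{equation}\label{eq:future}
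\sum_{i:\,k_i\ge k}\ip{v_i}{\phi_{k,h}}^2\le L\,u_{k,h}^2 .
\end{equation}
\end{lem}
\begin{proof}
The first probe of a pass has $v=0$. Any other $v$ is computed from the preceding $z$, and the Sherman--Morrison formula gives
\[
vv^\top=G^{-1}-(G+zz^\top)^{-1}\preceq G^{-1}-G_+^{-1}\preceq\nu^{-2}I .
\]
Summing over the passes that follow episode $k$ gives \eqref{eq:future}.
\end{proof}

Since $\sigma^2\ge\gamma u$ and $u\le1/\nu$, we also have, for every transcript,
\begin{equation}\label{eq:omega}
u/\sigma^2\le1/\gamma,\qquad\omega\le BH/\gamma\le1 .
\end{equation}

\subsection{Privacy analysis}\label{app:privacy}

\begin{proof}[Proof of Lemma~\ref{lem:privacy}]
Divide each released vector $z$ by $\nu$, so that all releases carry standard Gaussian noise, and fix a transcript. The trajectory and the weights of a user are determined by that user and the earlier transcript. Hence the mean of each release is a sum of per-user contributions, and replacing user $k$ changes only the contribution of user $k$.

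Fix a step $h$. For each probe $i$, let $c_i=\ip{v_i}{\phi_{k,h}}/\sigma_{k,h}^2$ if $k_i\ge k$, and $c_i=0$ otherwise. By \eqref{eq:future} and \eqref{eq:omega}, $\sum_ic_i^2\le L/\gamma^2$. We bound the sum of the squared contributions of user $k$ to each type of release.
\begin{enumerate}
\item The contribution to $z_i/\nu$ is $c_i\phi_{k,h}/\nu$. The sum is at most $LB^2H^2/\gamma^2$.
\item The contribution to the label $(h,i,c)$ is $c_iy_k^c$. By construction, $y_k^c$ lies in $[0,H]$ and is monotone over the updates. Starting from $0$, the contribution thus has total variation at most $2H|c_i|$. By Lemma~\ref{lem:counter}, the sum over all label counters is at most $16\ell LH^2/\gamma^2$.
\item The contribution to the leverage counter jumps once, by $\omega_{k,h}$. By Lemma~\ref{lem:counter} and \eqref{eq:omega}, the sum is at most $\ell B^2H^2/\gamma^2$.
\end{enumerate}
The three bounds add up to at most $129\ell^2B^2H^2/\gamma^2$. There are $H$ steps, and replacing one contribution by another costs a factor $4$. So Lemma~\ref{lem:gauss} applies with
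\[
\Delta^2=516\,\ell^2B^2H^3/\gamma^2\le\epsilon^2/\ell .
\]
As $\ln(1/\delta)\le\ell/4$, we get $\Delta^2/2+\Delta\sqrt{2\ln(1/\delta)}\le\epsilon$. The actions of the other users are functions of the transcript and of their own data, which gives JDP.
\end{proof}

\subsection{Utility analysis}\label{app:utility}

We first show that the power iteration detects every direction in which $\Lambda$ is much larger than $G$.

\begin{lem}\label{lem:power}
Suppose a pass starts with $\|G\|\le\nu^2e^{2\ell}$ and $\Lambda\not\preceq3\ell G$. Given the past, it is quiet with probability at most $17\ell e^{-3\ell}$.
\end{lem}
\begin{proof}
Let $x$ be a unit eigenvector of $G^{-1/2}\Lambda G^{-1/2}$ with eigenvalue $\lambda>3\ell$. Let $z_1,\dots,z_L$ be the vectors of the pass and $t_i=\ip{x}{G^{-1/2}z_i}$. Then
\[
t_1=g_1,\qquad t_{i+1}=\frac{\lambda\,t_i}{\sqrt{1+\|z_i\|_{G^{-1}}^2}}+g_{i+1},
\]
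where the $g_i$ are independent $\N(0,s^2)$ variables with $s=\nu\|G^{-1/2}x\|\ge e^{-\ell}$.

Given the earlier iterations, $|t_i|<s/2$ has probability at most $0.4$. Hence, except with probability $0.4^{4\ell}+2Le^{-3\ell}\le17\ell e^{-3\ell}$, some $i\le4\ell$ has $|t_i|\ge s/2$ and all $i$ have $|g_i|\le s\sqrt{6\ell}$. Suppose that this happens and that the pass is quiet. Whenever $|t_i|\ge s/2$, we have
\[
|t_{i+1}|\ge\big(3\ell/\sqrt2-2\sqrt{6\ell}\big)|t_i|\ge2|t_i| .
\]
So $\|z_L\|_{G^{-1}}\ge|t_L|\ge2^{4\ell}e^{-\ell}/2>1$, a contradiction.
\end{proof}

Draw the noise vectors $\xi$ of step $h$ in advance as the rows of an $n\times d$ matrix $\Xi_h$. Let $\mathcal G_1$ be the event that
\begin{itemize}
\item every output of every counter has error at most $3\ell$;
\item $\|\Xi_h\|\le3\sqrt n$ for every $h$;
\item no pass that satisfies the hypothesis of Lemma~\ref{lem:power} is quiet.
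\end{itemize}
A union bound gives
\[
\Pr[\mathcal G_1^c]\le2H(1+4n)Ke^{-9\ell/2}+He^{-n/2}+17HN\ell e^{-3\ell}\le e^{-2\ell}.
\]

\begin{lem}\label{lem:leverage}
On $\mathcal G_1$, every probe has $\|z_i\|\le\nu e^{\ell/2}$, and every step $h$ has $\sum_k\omega_{k,h}\le W:=23d\ell^2$.
\end{lem}
\begin{proof}
We have $\|\Lambda\|\le K$ and $\|v_i\|\le1/\nu$, so $\|z_i\|/\nu\le KB^2H^2+3\sqrt n\le e^{\ell/2}$. Therefore $\|G\|\le\nu^2(1+ne^\ell)\le\nu^2e^{2\ell}$ throughout. A pass that is not quiet at least doubles $\det G$, so there are at most $2d\ell/\ln2<3d\ell$ such passes.

Consider an episode $k$ before which the limit of $N$ passes has not been reached. At the end of the last refresh, or at the start if there was none, we had $\Lambda\preceq3\ell G$. Since then $G$ has not changed. The counter errors are at most $3\ell$ and $\omega_k\le1$, so the leverage accumulated since then, including episode $k$, is at most $19\ell$. Let $\Lambda^{(k)}$ be the matrix $\Lambda$ after episode $k$. As $\phi_\tau\phi_\tau^\top/\sigma_\tau^2\preceq\omega_\tau G$, we obtain $\nu^2I+\Lambda^{(k)}\preceq23\ell G$. Hence
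\[
\omega_k\le23\ell\,\frac{\phi_k^\top(\nu^2I+\Lambda^{(k)})^{-1}\phi_k}{\sigma_k^2}\le23\ell\,\ln\frac{\det(\nu^2I+\Lambda^{(k)})}{\det(\nu^2I+\Lambda^{(k-1)})}.
\]
The sum over these episodes is at most $23\ell d\ln(1+K/\nu^2)\le W$.

Each refresh is preceded by at least $6\ell$ of new leverage, so these episodes trigger fewer than $4d\ell$ refreshes. Each refresh has at most one quiet pass. The number of passes therefore stays below $7d\ell<N$. The limit is never reached, and the bound covers all episodes.
\end{proof}

Next we bound the sampling noise in the labels. For a fixed step and a sequence $\eta=(\eta_k)$, let $e(\eta)$ be the vector indexed by the probes of that step, with entries
\[
e_i(\eta)=\sum_{\tau\le k_i}\ip{v_i}{\phi_\tau}\,\eta_\tau/\sigma_\tau^2 .
\]

\begin{lem}\label{lem:martingale}
Fix $h$, $a>0$ and $x\ge1$. Suppose that $|\eta_k|\le2H$ and that $\eta_k$ is determined by the end of step $h$ of episode $k$. Suppose that, given everything up to the choice of $a_{k,h}$, it has mean zero and variance at most $a^2\sigma_k^2$. With probability at least $1-e^{-x}$, either $\sum_k\omega_k>W$ or
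\[
\|e(\eta)\|\le\sqrt L\,\big(3a\sqrt{xW}+4Hx/\gamma\big).
\]
\end{lem}
\begin{proof}
Let $S=\sum_\tau\phi_\tau\eta_\tau/\sigma_\tau^2$ be the running sum over the episodes so far. A pass decreases $\|S\|_{G^{-1}}^2$. Let $T$ be the total of these decreases so far, and let $X=\|S\|_{G^{-1}}^2+T$. By Lemma~\ref{lem:deflation}, at the end of the run we have $\|e(\eta)\|^2\le LT\le LX$.

Passes do not change $X$. Episode $k$ changes it from $\|Y\|^2$ to $\|Y+Z\|^2$, where
\[
Y=\big(G^{-1/2}S,\ \sqrt T\big),\qquad Z=\big(G^{-1/2}\phi_k\eta_k/\sigma_k^2,\ 0\big).
\]
Conditionally, $Z$ has mean zero and $\E\|Z\|^2\le a^2\omega_k$. Also $\|Z\|\le2H/\gamma$ by \eqref{eq:omega}. Take $t=\min\{\gamma/(2H),\ \sqrt{x/W}/a\}$. By Lemma~\ref{lem:cosh}, $\cosh(t\sqrt X)\exp(-t^2a^2\sum_{\tau\le k}\omega_\tau)$ is a nonnegative supermartingale that starts at $1$. With probability at least $1-e^{-x}$, its final value is at most $e^x$. If moreover $\sum_k\omega_k\le W$, then
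\[
\sqrt X\le(x+\ln2)/t+ta^2W\le3a\sqrt{xW}+4Hx/\gamma .\qedhere
\]
\end{proof}

The value functions depend on the data, so we need a cover.

\begin{lem}\label{lem:cover}
Let $\rho=e^{-\ell}/D$. There is a fixed set $\mathcal C$ of functions with values in $[0,H]$ such that $\ln|\mathcal C|\le D/2$ and, on $\mathcal G_1$, every $V_h$ and $\uV_h$ produced by an update is within $\rho$ of $\mathcal C$ in supremum norm. We include $0$ in $\mathcal C$.
\end{lem}
\begin{proof}
Each $V_h$ has the form
\[
\max_a\min_{j\le J}\clip\big(\ip{\phi}{w_j}+\beta\|\phi\|_{G_j^{-1}}\big),\qquad G_j=\nu^2I+\sum_{i\le n_j}z_iz_i^\top,
\]
with $J\le HN+1$, $n_j\le n$, $\|w_j\|\le2BH$ and $\|z_i\|\le\nu e^{\ell/2}$. Each $\uV_h$ has the same form with $\max_j$ and $-2\bar\beta$ in place of $\min_j$ and $\beta$.

Move every $w_j$ and $z_i$ by at most $\kappa$ within its ball. Then $G_j^{-1}$ changes by at most $2n\nu^{-3}e^{\ell/2}\kappa$ in norm, and the function changes by at most $\kappa+2\bar\beta(2n\nu^{-3}e^{\ell/2}\kappa)^{1/2}$. This is at most $\rho$ for some $\kappa$ with $\ln(1/\kappa)=O(\ell+\ln C)$. There are $O(d^2H\ell^2)$ real parameters and at most $HN+2$ integer parameters. Taking $\kappa$-nets gives $\ln|\mathcal C|=O(d^2H\ell^2(\ell+\ln C))$, which is at most $D/2$ for large $C$.
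\end{proof}

For the current functions $V_{h+1}$ and $\uV_{h+1}$, the regressions aim at the vectors
\[
w_h^1=\theta_h,\qquad w_h^2=\mu_h(V_{h+1}),\qquad w_h^3=\mu_h(V_{h+1}^2/H),\qquad w_h^4=\mu_h(\uV_{h+1}).
\]
All four have norm at most $BH$. Call the public state \emph{accurate} if, for every $h$, we have $\uQ_h\le Q_h^*\le Q_h$ and
\begin{equation}\label{eq:accurate}
\|\widehat w_h^c-w_h^c\|_{G_h}\le\beta/2\quad(c=1,2),\qquad\|\widehat w_h^c-w_h^c\|_{G_h}\le\bar\beta\quad(c=3,4).
\end{equation}

\begin{lem}\label{lem:weights}
If the state is accurate, then at every step $h$ and every pair $(s,a)$,
\[
\Phi\le\sigma^2\le H+2\gamma u+\Phi,\qquad\text{where }\Phi=2\Var_hV_{h+1}+2DH\,P_h(V_{h+1}-\uV_{h+1}).
\]
Moreover, $\Var_hV_{h+1}^*\le\sigma^2$, and $\Var_h(f-V_{h+1}^*)\le\sigma^2/(2D)$ whenever $V_{h+1}^*\le f\le V_{h+1}$.
\end{lem}
\begin{proof}
By \eqref{eq:accurate}, $Hm_3-m_2^2$ is within $3H\bar\beta u$ of $\Var_hV_{h+1}$, and $m_2-m_4$ is within $2\bar\beta u$ of $P_h(V_{h+1}-\uV_{h+1})$. Both of these quantities are nonnegative. So the last two terms of $\sigma^2$ add up to within $10DH\bar\beta u\le\gamma u$ of $\Phi$, which proves the first claim.

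For $f$ as stated, $0\le f-V_{h+1}^*\le V_{h+1}-\uV_{h+1}\le H$. Hence
\[
\Var_h(f-V_{h+1}^*)\le H\,P_h(V_{h+1}-\uV_{h+1})\le\Phi/(2D).
\]
Taking $f=V_{h+1}$ also gives $\Var_hV_{h+1}^*\le2\Var_hV_{h+1}+2H\,P_h(V_{h+1}-\uV_{h+1})\le\Phi$.
\end{proof}

\begin{lem}\label{lem:accurate}
There is an event $\mathcal G\subseteq\mathcal G_1$ of probability at least $1-1/(KH)$ on which the state is accurate after every update.
\end{lem}
\begin{proof}
Throughout the proof, the constants in $O(\cdot)$ do not depend on $C$. Fix $h$. For a function $g$, let $\eta_k^g=g(s_{k,h+1})-P_hg(s_{k,h},a_{k,h})$. Let $\eta_k^{g,a}$ equal $\eta_k^g$ if $\Var_hg(s_{k,h},a_{k,h})\le a^2\sigma_k^2$, and $0$ otherwise. Apply Lemma~\ref{lem:martingale} to the following sequences, for all $f\in\mathcal C$, using $\gamma\ge DH$ and $\sigma^2\ge H$.
\begin{center}
\begin{tabular}{llll}
\toprule
Sequence $\eta$ & $a^2$ & $x$ & Bound on $\|e(\eta)\|$\\
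\midrule
$R_{k,h}-r_h(s_{k,h},a_{k,h})$ & $1$ & $2\ell$ & $O(\sqrt d\,\ell^2)$\\
$\eta^{g,a}$ with $g=V_{h+1}^*$ & $1$ & $2\ell$ & $O(\sqrt d\,\ell^2)$\\
$\eta^{g,a}$ with $g=f-V_{h+1}^*$ & $2/D$ & $D$ & $O(\sqrt d\,\ell^2)$\\
$\eta^g$ with $g=f$ or $g=f^2/H$ & $H$ & $D$ & $O(\sqrt d\,\ell^2\sqrt{HD})$\\
\bottomrule
\end{tabular}
\end{center}
Let $\mathcal G$ be the event that $\mathcal G_1$ and all these bounds hold for all $h$. By Lemmas~\ref{lem:leverage} and~\ref{lem:cover}, it fails with probability at most $e^{-2\ell}+2He^{-2\ell}+3He^{-D/2}\le1/(KH)$. Also, if $\|g\|_\infty\le2\rho$, then $|e_i(\eta^g)|\le4K\rho/\nu\le1$. Replacing a function by its neighbor in $\mathcal C$ therefore changes $e$ by at most $\sqrt n$ in norm.

We work on $\mathcal G$ and use induction on the updates, and backward induction on $h$ within an update. Suppose that all earlier updates gave accurate states, and that the current update has produced $\uV_{h+1}\le V_{h+1}^*\le V_{h+1}$. Below, $e$ is restricted to the probes that exist at this time.

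\emph{Regression error.} Fix $c$, and let $F$ be the objective minimized by $\widehat w^c$. Its Hessian is $2G$, it is nonnegative, and $w^c$ is feasible. So $\|\widehat w^c-w^c\|_G^2\le F(w^c)$. With $\eta_\tau=y_\tau^c-\ip{\phi_\tau}{w^c}$, the definitions of $z_i$ and of the labels give
\[
\widetilde y_i^c-\ip{z_i}{w^c}=e_i(\eta)+(\text{counter error})-\nu\ip{\xi_i}{w^c}.
\]
Since $\nu\|w^c\|\le1$, we obtain
\begin{equation}\label{eq:regression}
\|\widehat w^c-w^c\|_G\le1+\|e(\eta)\|+3\ell\sqrt n+\|\Xi_h\|=\|e(\eta)\|+O(\sqrt d\,\ell^2).
\end{equation}
For $c=1$ we use the first row of the table. For $c=3,4$ we use the last row and the cover.

For $c=2$, choose $f\in\mathcal C$ within $\rho$ of $V_{h+1}$ and write
\[
V_{h+1}=V_{h+1}^*+(f-V_{h+1}^*)+(V_{h+1}-f).
\]
Every past episode $\tau$ was weighted under an accurate state whose upper value function dominates the current $V_{h+1}$. At $(s_{\tau,h},a_{\tau,h})$, Lemma~\ref{lem:weights} therefore gives
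\[
\Var_hV_{h+1}^*\le\sigma_\tau^2,\qquad\Var_h(f-V_{h+1}^*)\le\sigma_\tau^2/D+2\rho^2\le2\sigma_\tau^2/D .
\]
So no term from a past episode is set to zero in the second and third rows of the table, and $\|e(\eta)\|=O(\sqrt d\,\ell^2)$. For large $C$, \eqref{eq:regression} now gives \eqref{eq:accurate} at step $h$.

\emph{Upper and lower estimates.} By \eqref{eq:accurate},
\begin{align*}
\ip{\phi}{\widehat w^1+\widehat w^2}+\beta u&\ge r_h+P_hV_{h+1}\ge Q_h^*,\\
\ip{\phi}{\widehat w^1+\widehat w^4}-2\bar\beta u&\le r_h+P_h\uV_{h+1}\le Q_h^* .
\end{align*}
Since $0\le Q_h^*\le H$, the update preserves $\uQ_h\le Q_h^*\le Q_h$. This completes the induction.
\end{proof}

We can now bound the regret.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Privacy is Lemma~\ref{lem:privacy}. Let $\mathcal E_k$ be the event that the state used in episode $k$ is accurate. It is determined before the episode and contains $\mathcal G$. Let $\E_k$ denote expectation given the past and $s_{k,1}$, and put
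\[
U_k=\E_k\sum_hu_{k,h},\qquad U=\E\sum_k1_{\mathcal E_k}U_k<\infty .
\]

Fix an episode on which $\mathcal E_k$ holds, and write $\pi=\pi_k$. By \eqref{eq:accurate} and the last update,
\[
Q_h\le r_h+P_hV_{h+1}+2\beta u,\qquad\uQ_h\ge r_h+P_h\uV_{h+1}-4\bar\beta u .
\]
Along the trajectory, $V_h(s_{k,h})=Q_h(s_{k,h},a_{k,h})$ and $\uV_h(s_{k,h})\ge\uQ_h(s_{k,h},a_{k,h})$. Unrolling these inequalities gives, for every $h$,
\begin{equation}\label{eq:gaps}
\E_k\,(V_h-V_h^\pi)(s_{k,h})\le2\beta U_k,\qquad\E_k\,(V_h-\uV_h)(s_{k,h})\le6\bar\beta U_k .
\end{equation}
Since $V_1^*\le V_1$, it follows that
\begin{equation}\label{eq:regret}
\Reg\le2\beta U+KH\Pr[\mathcal G^c]\le2\beta U+1 .
\end{equation}

It remains to bound $U$. The variables $V_{h+1}^\pi(s_{k,h+1})-P_hV_{h+1}^\pi(s_{k,h},a_{k,h})$ are martingale differences. Their sum is $\sum_hr_h(s_{k,h},a_{k,h})-V_1^\pi(s_{k,1})\in[-H,H]$. Hence
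\[
\E_k\sum_h\Var_hV_{h+1}^\pi(s_{k,h},a_{k,h})\le H^2 .
\]
Also, $0\le V_{h+1}-V_{h+1}^\pi\le H$ implies
\[
\Var_hV_{h+1}\le2\Var_hV_{h+1}^\pi+2H\,P_h(V_{h+1}-V_{h+1}^\pi).
\]
Combining these bounds with Lemma~\ref{lem:weights} and \eqref{eq:gaps}, on $\mathcal E_k$ we get
\[
\E_k\sum_h\sigma_{k,h}^2\le5H^2+\Gamma U_k,\qquad\Gamma=2\gamma+8H^2\beta+12DH^2\bar\beta .
\]
By Lemma~\ref{lem:leverage} and \eqref{eq:omega}, $\E\sum_{k,h}\omega_{k,h}\le HW+KH\Pr[\mathcal G^c]\le2HW$. As $u=\sigma\sqrt\omega$, Cauchy--Schwarz yields $U^2\le2HW(5H^2K+\Gamma U)$. Thus
\[
U\le\sqrt{10H^3WK}+2HW\Gamma .
\]
Substituting into \eqref{eq:regret}, we conclude that
\[
\Reg=O\Big(\ell^3\,d\sqrt{H^3K}+\ell^{11/2}\,\frac{Bd^{3/2}H^{5/2}}{\epsilon}+\ell^{21/2}\,d^5H^5\Big).\qedhere
\]
\end{proof}

Corollary~\ref{cor:main} follows by comparing the three terms.

\section{Analysis of the Lower Bound}\label{app:lower}

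\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m=\lfloor(d-1)/2\rfloor$, $H'=\lfloor H/2\rfloor$ and $p=\min\{1/H,\ m/(4K(\epsilon+\delta))\}$. The states are $1,\dots,m$ and an absorbing state $\star$, and the actions are $0$ and $1$. The reward is $1$ in $\star$ and $0$ elsewhere. Choose $b\in\{0,1\}^{m\times H'}$ uniformly at random. In state $i$ at step $h\le H'$, action $b_{i,h}$ leads to $\star$ with probability $p$. In all other cases the state does not change. The initial states cycle through $1,\dots,m$. Assigning distinct standard basis vectors to the $2m$ pairs $(i,a)$ and to $\star$ makes this a linear MDP with $B=\sqrt d$.

Each user holds $H'$ independent coins of bias $p$, and moves to $\star$ at step $h$ when coin $h$ is $1$ and the correct action is played. Fix an episode $k$, its initial state $i$, and a step $h\le H'$. Let $b'$ be $b$ with entry $(i,h)$ flipped. Let $E_a$ be the event that user $k$ is in state $i$ at step $h$ and is given action $a$. Its probability depends only on the earlier users and on the responses of user $k$ before step $h$. Those responses are the same under $b$ and $b'$.

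With the same coins, the expected number of earlier users that differ under $b$ and $b'$ is at most $pK/m$. By JDP, replacing one of them changes the probability of $E_a$ by at most $\epsilon+\delta$. Hence $|\Pr_b[E_a]-\Pr_{b'}[E_a]|\le1/4$. Also $\Pr_b[E_0]+\Pr_b[E_1]\ge1-pH'\ge1/2$. Therefore
\[
\Pr_b[E_{1-b_{i,h}}]+\Pr_{b'}[E_{1-b'_{i,h}}]\ge1/4 .
\]
On average over $b$, the learner thus plays the wrong action at $(k,h)$ with probability at least $1/8$.

We have $V_{h+1}^*(\star)=H-h$ and $V_{h+1}^*(i)\le pH'(H-h)\le(H-h)/2$. So the wrong action has gap $V_h^*-Q_h^*\ge p(H-h)/2\ge pH/4$. The expected regret is the expected sum of the gaps of the actions played. For some $b$, it is therefore at least
\[
KH'pH/32=\Omega\big(\min\{HK,\ dH^2/(\epsilon+\delta)\}\big).\qedhere
\]
\end{proof}

\end{document}
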